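\documentclass{amsart}

\usepackage{amssymb, hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand*{\gf}{\Bbbk}
\newcommand*{\m}{\mathfrak{m}}
\newcommand*{\IN}{\mathbb{N}}
\newcommand*{\IZ}{\mathbb{Z}}
\newcommand*{\CB}{\mathcal{B}}
\newcommand*{\CP}{\mathcal{P}}
\newcommand*{\CQ}{\mathcal{Q}}
\newcommand*{\cx}[1]{#1_{\bullet}}
\newcommand*{\lra}{\longrightarrow}
\newcommand*{\lla}{\longleftarrow}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RH}{\widetilde{H}}

\title[An exactness criterion and Betti posets]
      {An exactness criterion and\\ Betti posets of monomial ideals}
\author{Claude}
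\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13D02, 05E40, 06A11}

\begin{document}

\begin{abstract}
Tchernev and Varisco proved that the Betti poset of a monomial ideal
determines its minimal free resolution, that the order complex of this
poset supports a free resolution, and that the homology of its lower
intervals gives the Betti numbers. We derive all three theorems, in their
original generality, from one observation: exactness of a complex of
multigraded modules that is bounded below can be tested in the Betti
degrees of its terms. This takes only Nakayama's lemma and the long exact
sequence of $\Tor$. Neither modules over categories nor the lcm-lattice
enter the proofs.
\end{abstract}

\maketitle

\section*{Introduction}

A standard way to resolve a monomial ideal $I$ in
$R=\gf[x_1,\dots,x_m]$ is to label the basis of a complex of vector
spaces by monomials, and then to homogenize the differential. By the
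criteria of Bayer, Peeva, and Sturmfels \cite{BPS} and of Peeva and
Velasco \cite{PV}, when the labels lie in the lcm-lattice of $I$ it is
enough to check exactness in the degrees that belong to this lattice.
The reason is that the lattice is closed under joins, so every nonzero
multigraded strand is a copy of one that has been checked.

The \emph{Betti poset} $\CB(I)$, the set of degrees in which $I$ has a
nonzero Betti number, need not be closed under joins. Nevertheless,
Tchernev and Varisco \cite{TV} showed that it can take the place of the
lcm-lattice in the theorems of Gasharov, Peeva, and Welker \cite{GPW},
and that so can any poset of degrees of $I$ that contains it. Their proof
sets up free modules and tensor products over a small category, compares
projective resolutions in a category of functors, and carries the
resulting homotopy equivalences back to $R$.

The goal of this paper is to replace that apparatus by an exactness
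criterion in which joins play no role. Lemma~\ref{L:exact} says that a
complex $0\leftarrow C_{-1}\leftarrow C_0\leftarrow\cdots$ is exact as
soon as it is exact in the Betti degrees of its terms. Its proof is a
one-paragraph induction, which shows that all the modules of cycles are
generated in those degrees.

The application is a new proof of the main results
\cite[Theorems 5.1--5.3]{TV}, which are
Theorems~\ref{T:order}--\ref{T:relabel} below. The order complex of
$\CB(I)$ supports a resolution because the strands to be checked are
chain complexes of cones. The formula for the Betti numbers is read off
from this resolution, as in \cite{TV}. Finally, relabeling a minimal
resolution along an isomorphism of Betti posets gives a minimal
resolution, because it does not change the strands to be checked and does
not create unit entries. In \cite{TV} this last theorem depends on the
other two, through a count of ranks. Here it is independent of them, and
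its proof involves no simplicial homology.

Labeled complexes and relabeling are taken from \cite{BPS, GPW, PV}. The
closest precedent for our proof of Theorem~\ref{T:relabel} is the direct
relabeling argument of Clark and Mapes \cite[Theorem~2.1]{CM2}. That
argument matches the strands in the Betti degrees, and
Lemma~\ref{L:exact} supplies the reason why no other strand matters; see
Remark~\ref{R:CM}. The induction in the lemma is of a familiar kind.
Classes of modules resolved by a prescribed set of projectives are
studied, for Artin algebras, by Auslander, Platzeck, and Todorov
\cite{APT}. Our contribution is to show that this one induction suffices
for the theorems on Betti posets.

\section{Preliminaries}

Fix a field $\gf$. The ring $R=\gf[x_1,\dots,x_m]$ has its usual
$\IZ^m$-grading, $\m=(x_1,\dots,x_m)$, and $\gf=R/\m$. Subsets of
$\IZ^m$ are ordered coordinatewise. By a \emph{module} we mean a
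$\IZ^m$-graded $R$-module $M$, not necessarily finitely generated, for
which the set
\[
\deg(M)=\{\alpha\in\IZ^m\mid M_\alpha\ne0\}
\]
is contained in $\IN^m$. Homomorphisms preserve degrees. The
\emph{strand} of a complex of modules in degree $\alpha$ is the complex
of vector spaces formed by its components of degree $\alpha$.

For a poset $\CP$ we put $\CP_{\le a}=\{p\in\CP\mid p\le a\}$ and
$\CP_{<a}=\{p\in\CP\mid p<a\}$. The \emph{order complex} $\Delta(\CP)$
has as faces the finite chains of $\CP$. The empty chain is included, so
that $\RH_{-1}(\Delta(\emptyset);\gf)=\gf$.

\begin{definition}
The \emph{Betti numbers} of a module $M$ are
$\beta_{d,\alpha}(M)=\dim_\gf\Tor^R_d(M,\gf)_\alpha$, and its
\emph{Betti poset} is
\[
\CB(M)=\{\alpha\in\IZ^m\mid \beta_{d,\alpha}(M)\ne0\text{ for some }d\}.
\]
The elements of $\CB(M)$ are the \emph{Betti degrees} of $M$.
\end{definition}

A free resolution $\cx F$ of $M$ is \emph{minimal} if
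$\partial F_n\subseteq\m F_{n-1}$ for all $n\ge1$. In that case
$\beta_{d,\alpha}(M)$ counts the elements of degree $\alpha$ in a
homogeneous basis of $F_d$. In particular, the Betti degrees of a free
module are the degrees of its basis elements.

We use Nakayama's lemma in the following form: \emph{every module $M$ is
generated by its components $M_\alpha$ with $\alpha\in\CB(M)$.} Indeed,
for any other $\alpha$ we have $(M/\m M)_\alpha=\Tor_0^R(M,\gf)_\alpha=0$,
and the claim follows by induction on total degree.

For a monomial ideal $I$ the set $\deg(I)$ is closed upward. It contains
$\CB(I)$, since each term of the minimal resolution
$I\leftarrow F_0\leftarrow F_1\leftarrow\cdots$ is generated in degrees
where the preceding term is nonzero. Thus $\CP=\CB(I)$ is an admissible
choice in all the theorems below.

The poset $\CB(I)$ was introduced, with a least element adjoined, by
Clark and Mapes \cite{CM1}. Several routes to its homological properties
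are known besides that of \cite{TV}. As noted there, one can start from
\cite{GPW} and apply a homological poset fiber theorem \cite{BWW}. Clark
and Mapes \cite{CM2} obtain the formula for the Betti numbers from that
of \cite{GPW} by deleting elements of the lcm-lattice one at a time,
using the K\"unneth formula and Mayer--Vietoris sequences. Chen
\cite[Section~3.3]{Chen} shows that $\CB(I)$ determines the minimal
resolution as an application of his theory of atomic lattice resolutions.
Tchernev and Varisco \cite{TV2} recover their results from a theory of
minimal projective resolutions over EI categories. We use none of these
results in our proofs.

\section{An exactness criterion}

\begin{lemma}\label{L:exact}
Let $\CP\subseteq\IN^m$, and let
\[
\cx C=\qquad 0\lla C_{-1}\lla C_0\lla C_1\lla\cdots
\]
be a complex of modules with $\CB(C_n)\subseteq\CP$ for all $n$. If the
strand of $\cx C$ in degree $\alpha$ is exact for every $\alpha\in\CP$,
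then $\cx C$ is exact.
\end{lemma}

\begin{proof}
Let $Z_n\subseteq C_n$ be the module of cycles. Suppose that
$\CB(Z_n)\subseteq\CP$, as is the case for $Z_{-1}=C_{-1}$. By Nakayama's
lemma $Z_n$ is generated by cycles with degrees in $\CP$, and by
hypothesis these are boundaries. Hence $\cx C$ is exact at $C_n$, and we
have a short exact sequence $0\to Z_{n+1}\to C_{n+1}\to Z_n\to0$. It gives
for all $d$ and $\alpha$ an exact sequence
\[
\Tor^R_{d+1}(Z_n,\gf)_\alpha\lra
\Tor^R_d(Z_{n+1},\gf)_\alpha\lra
\Tor^R_d(C_{n+1},\gf)_\alpha ,
\]
whose outer terms vanish when $\alpha\notin\CP$. Thus
$\CB(Z_{n+1})\subseteq\CP$, and the lemma follows by induction on $n$.
\end{proof}

\section{Labeled complexes}

In this section we restate the criterion for homogenized complexes. The
following is a variant of the notion of a frame from \cite{PV}.

\begin{definition}\label{D:labeled}
Let $\CP$ be a poset. A \emph{$\CP$-labeled complex} is a complex of
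$\gf$-vector spaces
\[
U=\qquad 0\lla\gf\lla U_0\lla U_1\lla\cdots
\]
with a basis $E_n$ of each $U_n$ and a label $\ell(e)\in\CP$ for each
$e\in E_n$, $n\ge0$, subject to the following condition. Writing
\[
\partial e=c_e\in\gf\quad(e\in E_0),\qquad
\partial e=\sum_{f\in E_{n-1}}c_{ef}\,f\quad(e\in E_n,\ n\ge1),
\]
we have $\ell(f)\le\ell(e)$ whenever $c_{ef}\ne0$.

Thus $\gf$ and the basis elements with $\ell(e)\le a$ span a subcomplex
$U_{\le a}$. We call $U$ \emph{locally exact} if $U_{\le a}$ is exact for
every $a\in\CP$, and \emph{strict} if $\ell(f)<\ell(e)$ whenever
$c_{ef}\ne0$.
\end{definition}

Now let $I$ be a monomial ideal, let $\CP\subseteq\deg(I)$, and let $U$
be a $\CP$-labeled complex. Let $F_n$ be the free $R$-module on $E_n$, with
$e$ in degree $\ell(e)$. The \emph{homogenization} of $U$ is the sequence
\begin{equation}\label{E:augmented}
0\lla I\lla F_0\lla F_1\lla\cdots
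\end{equation}
with maps
\begin{equation}\label{E:differential}
\partial e=c_e\,x^{\ell(e)}\quad(e\in E_0),\qquad
\partial e=\sum_f c_{ef}\,x^{\ell(e)-\ell(f)}f\quad(e\in E_n,\ n\ge1).
\end{equation}
Its strand in a degree $\alpha\in\deg(I)$ has as basis $x^\alpha\in I$
and the elements $x^{\alpha-\ell(e)}e$ with $\ell(e)\le\alpha$. Setting
all the variables equal to $1$ identifies this strand with
$U_{\le\alpha}$. The other strands are zero, so \eqref{E:augmented} is a
complex.

Conversely, consider any complex \eqref{E:augmented} in which the $F_n$
are free, with basis elements $e$ of degrees $\ell(e)\in\CP$. Its maps
preserve degrees, so they have the form \eqref{E:differential}. It is
therefore the homogenization of the $\CP$-labeled complex obtained by
setting all the variables equal to $1$.

\begin{proposition}\label{P:criterion}
Suppose that $\CB(I)\subseteq\CP\subseteq\deg(I)$. The homogenization of
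a $\CP$-labeled complex $U$ is a free resolution of $I$ if and only if
$U$ is locally exact. This resolution is minimal if and only if $U$ is
strict.
\end{proposition}

\begin{proof}
All terms of \eqref{E:augmented} have their Betti degrees in $\CP$, and
the strand in degree $\alpha\in\CP$ is $U_{\le\alpha}$. So the first
assertion follows from Lemma~\ref{L:exact}. The second holds because a
monomial $x^{\ell(e)-\ell(f)}$ lies in $\m$ exactly when
$\ell(f)\ne\ell(e)$.
\end{proof}

\section{Main results}

In this section $I$ is a monomial ideal in $R$ with Betti poset
$\CB=\CB(I)$, and $\CP$ is any subposet of $\IZ^m$, finite or infinite,
such that
\[
\CB\subseteq\CP\subseteq\deg(I).
\]
Label each nonempty face of $\Delta(\CP)$ by its largest element, which
is also the join of its vertices. This makes the augmented chain complex
$U=\widetilde C(\Delta(\CP);\gf)$ a $\CP$-labeled complex. We write
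$I\leftarrow\cx G(\CP)$ for its homogenization. One says that
$\Delta(\CP)$ \emph{supports a free resolution} of $I$ if this is a
resolution.

\begin{theorem}[{\cite[Theorem~5.1]{TV}}]\label{T:order}
The complex $\Delta(\CP)$ supports a free resolution of $I$.
\end{theorem}

\begin{proof}
For $a\in\CP$ the complex
$U_{\le a}=\widetilde C(\Delta(\CP_{\le a});\gf)$ is exact, since
$\Delta(\CP_{\le a})$ is a cone with apex $a$. Apply
Proposition~\ref{P:criterion}.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.2]{TV}}]\label{T:betti}
\leavevmode

(a) For all $d\ge0$ and $\alpha\in\IZ^m$,
\[
\beta_{d,\alpha}(I)=
\begin{cases}
\dim_\gf\RH_{d-1}\bigl(\Delta(\CP_{<\alpha});\gf\bigr)
   &\text{if }\alpha\in\CP,\\
0  &\text{if }\alpha\notin\CP.
\end{cases}
\]

(b) The poset $\CB$ consists of those $\alpha\in\CP$ for which
$\Delta(\CP_{<\alpha})$ has nonzero reduced homology over $\gf$.

(c) If $\alpha\in\CB$, then the inclusion
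$\Delta(\CB_{<\alpha})\subseteq\Delta(\CP_{<\alpha})$ induces an
isomorphism in homology over $\gf$.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:order}, the homology of $\cx G(\CP)\otimes_R\gf$ is
$\Tor^R(I,\gf)$. The strand of this complex in degree $\alpha$ has as
basis the chains $a_0<\dots<a_d$ in $\CP$ with $a_d=\alpha$, so it is
zero if $\alpha\notin\CP$. In the boundary of such a chain with $d\ge1$,
the face that omits $a_i$ has coefficient $(-1)^i$ for $i<d$, while the
face that omits $a_d$ has its coefficient in $\m$ and disappears. Hence,
for $\alpha\in\CP$, deleting $\alpha$ from each chain gives isomorphisms
\begin{equation}\label{E:link}
\bigl(G_d(\CP)\otimes_R\gf\bigr)_\alpha\cong
\widetilde C_{d-1}\bigl(\Delta(\CP_{<\alpha});\gf\bigr)\qquad(d\ge0)
\end{equation}
that commute with the differentials. This proves (a) and (b).

Theorem~\ref{T:order} also applies with $\CB$ in place of $\CP$. So the
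inclusion $\cx G(\CB)\subseteq\cx G(\CP)$ is a map of free resolutions
lifting the identity of $I$, and it induces an isomorphism in homology
after tensoring with $\gf$. In degree $\alpha\in\CB$, the isomorphisms
\eqref{E:link} identify the tensored map with the chain map of the
inclusion in (c).
\end{proof}

We turn to the minimal resolution. Let $S=\gf[y_1,\dots,y_t]$, and let
$g\colon\CP\to\CQ$ be an isomorphism of $\CP$ with a subposet $\CQ$ of
$\IN^t$. Let $\cx F$ be a minimal free resolution of $I$. Its basis
degrees lie in $\CB\subseteq\CP$, so it has the form
\eqref{E:differential}. Its \emph{relabeling} $\cx F^{\,g}$ consists of
the free $S$-modules on the same bases, with $e$ in degree $g(\ell(e))$,
and has differential
\[
\partial e=\sum_f c_{ef}\,y^{g(\ell(e))-g(\ell(f))}f .
\]

\begin{theorem}[{\cite[Theorem~5.3]{TV}}]\label{T:relabel}
Let $J$ be a monomial ideal in $S$ such that
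$\CB(J)\subseteq\CQ\subseteq\deg(J)$.

(a) The map $g$ restricts to an isomorphism from $\CB(I)$ onto $\CB(J)$.

(b) The relabeling $\cx F^{\,g}$ is a minimal free resolution of $J$ over
$S$.
\end{theorem}

\begin{proof}
By Proposition~\ref{P:criterion}, the resolution $I\leftarrow\cx F$ is
the homogenization of a strict and locally exact $\CP$-labeled complex.
Both properties refer only to the order on $\CP$, so applying $g$ to the
labels gives a strict and locally exact $\CQ$-labeled complex. Its
homogenization over $S$ is $J\leftarrow\cx F^{\,g}$, and
Proposition~\ref{P:criterion} for $J$ yields (b). Therefore $\CB(J)$ is
the set of basis degrees of $\cx F^{\,g}$, which is $g(\CB(I))$. This
proves (a).
\end{proof}

\begin{remark}
In \cite{TV}, part (b) is stated for a complex denoted
$\mathcal S_g\otimes_{\gf\CP}\cx F^{\,\CP}$. We check that this is
$\cx F^{\,g}$. By definition its $n$th term is a quotient of
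$\bigoplus_{a\in\CP}S(-g(a))\otimes_\gf(F_n)_a$. This sum is the free
$S$-module on the elements $[a,e]=1\otimes x^{a-\ell(e)}e$, for
$e\in E_n$ and $\ell(e)\le a\in\CP$, and the relations imposed are
\[
[b,e]=y^{g(b)-g(a)}[a,e]\qquad\text{for }\ell(e)\le a\le b\text{ in }\CP .
\]
The relations with $a=\ell(e)$ imply all the others, so the quotient is
free on the elements $[\ell(e),e]$. The differential induced from
$\cx F$ sends $[\ell(e),e]$ to
\[
\sum_f c_{ef}\,[\ell(e),f]
=\sum_f c_{ef}\,y^{g(\ell(e))-g(\ell(f))}\,[\ell(f),f],
\]
as required.
\end{remark}

The next example shows that exactness in the degrees of the labels does
not by itself imply exactness.

\begin{example}\label{X:needed}
Let $R=S=\gf[x,y,z]$, and write degrees as monomials. The ideal
$I=(xy,xz,yz)$ has Betti poset $\CP=\{xy,xz,yz,xyz\}$ and minimal
resolution $0\leftarrow I\leftarrow R^3\leftarrow R^2\leftarrow0$, with
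both syzygies in degree $xyz$. Let $J=(x,y,z)$ and
$\CQ=\{x,y,z,xyz\}\cong\CP$. The relabeled complex
$0\leftarrow J\leftarrow S^3\leftarrow S^2\leftarrow0$ is exact in every
degree in $\CQ$. However, its strand in degree $xy$ is
$0\leftarrow\gf\leftarrow\gf^2\leftarrow0$, which is not exact. Here $xy$
is a Betti degree of $J$ that is missing from $\CQ$.
\end{example}

\begin{remark}\label{R:CM}
The proof of \cite[Theorem~2.1]{CM2}, in the arXiv version, forms the
same relabeled complex for $\CP=\CB(I)$ and $\CQ=\CB(J)$. It invokes the
criterion that requires exactness at every element of the lcm-lattice of
$J$, and then appeals to the correspondence of degrees given by $g$. That
correspondence accounts for the elements of $\CB(J)$. The other elements
of the lattice have no counterpart under $g$ and are not discussed there.
By Example~\ref{X:needed} they require an argument that uses the Betti
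degrees of $J$, and Lemma~\ref{L:exact} is such an argument.
\end{remark}

\begin{remark}
The characterization of Betti posets in \cite[Theorem~6.4]{TV} is deduced
there from Theorem~\ref{T:betti} and known facts about lcm-lattices. We
have nothing to change in that deduction, and with the proof above it no
longer depends on modules over categories.
\end{remark}

\begin{thebibliography}{BWW05}

\bibitem[APT92]{APT}
M.~Auslander, M.~I. Platzeck, and G.~Todorov,
\emph{Homological theory of idempotent ideals},
Trans. Amer. Math. Soc. \textbf{332} (1992), 667--692.

\bibitem[BPS98]{BPS}
D.~Bayer, I.~Peeva, and B.~Sturmfels,
\emph{Monomial resolutions},
Math. Res. Lett. \textbf{5} (1998), 31--46.

\bibitem[BWW05]{BWW}
A.~Bj\"orner, M.~L. Wachs, and V.~Welker,
\emph{Poset fiber theorems},
Trans. Amer. Math. Soc. \textbf{357} (2005), 1877--1899.

\bibitem[Che19]{Chen}
R.-X. Chen,
\emph{Lcm-lattice, Taylor bases and minimal free resolutions of a
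monomial ideal}, arXiv:1901.05865.

\bibitem[CM14a]{CM1}
T.~B.~P. Clark and S.~Mapes,
\emph{Rigid monomial ideals},
J. Commut. Algebra \textbf{6} (2014), 33--52.

\bibitem[CM14b]{CM2}
T.~B.~P. Clark and S.~Mapes,
\emph{The Betti poset in monomial resolutions}, arXiv:1407.5702.

\bibitem[GPW99]{GPW}
V.~Gasharov, I.~Peeva, and V.~Welker,
\emph{The lcm-lattice in monomial resolutions},
Math. Res. Lett. \textbf{6} (1999), 521--532.

\bibitem[PV11]{PV}
I.~Peeva and M.~Velasco,
\emph{Frames and degenerations of monomial resolutions},
Trans. Amer. Math. Soc. \textbf{363} (2011), 2029--2046.

\bibitem[TV15]{TV}
A.~Tchernev and M.~Varisco,
\emph{Modules over categories and Betti posets of monomial ideals},
Proc. Amer. Math. Soc. \textbf{143} (2015), 5113--5128.

\bibitem[TV16]{TV2}
A.~Tchernev and M.~Varisco,
\emph{Betti categories of graded modules and applications to monomial
ideals and toric rings}, arXiv:1605.09748.

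\end{thebibliography}

\end{document}
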